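\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\PP{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\Sg{\mathfrak{S}}
\newcommand\Var{\mathcal{V}}
\newcommand\BH{\operatorname{BH}}
\newcommand\bn{\mathbf{n}}
\newcommand\bv{\mathbf{v}}
\newcommand\be{\mathbf{e}}
\newcommand\sums{\sideset{}{^*}\sum}

\begin{document}

\title[Prime values beyond the density barrier]{Prime values of polynomials of higher degree for almost all shifts, beyond the density barrier}
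\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be an integer polynomial of degree $k\ge3$. We consider the factorization of $P(n)+h$, $n\le x$, for almost all shifts $h\le H$. Known results on prime values, which go back to Perelli and Zaccagnini, need $H\ge x^{k-1+\eps}$; below $x^{k-1}$ the numbers $P(n)+h$ form a sparse set. We reach $H=x^{k-1-\delta}$ for some $\delta>0$. For cubics we obtain the Bateman--Horn formula up to a relative error that tends to zero with $\delta$, and for quartics and quintics a lower bound of the correct order. In every degree we obtain cancellation of the Liouville function as $\delta\to0$, and many values with exactly two prime factors. Results of this kind were recently found in degree two by Grimmelt, Merikoski, Pandey and Pascadi.

The proof rests on a Type II estimate for factors of size up to $x^{1-\eta}$ and a Type $d_2$ estimate. After localizing in frequency, we derive both from one Weyl-type inequality for the lattice points in a strip of bounded width.
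\end{abstract}
\maketitle

\section{Introduction}

Fix a polynomial $P\in\Z[t]$ of degree $k\ge2$ with positive leading coefficient $a_k$. The subject of this paper is the behaviour of the quantities
\begin{align}
\pi_h(x)&\coloneqq\#\{1\le n\le x: P(n)+h\text{ is prime}\},\label{pi}\\
\pi^{(2)}_h(x)&\coloneqq\#\{1\le n\le x: P(n)+h\text{ is a product of two primes}\},\\
L_h(x)&\coloneqq\sum_{1\le n\le x}\lambda(P(n)+h)
\end{align}
for large $x$ and most integers $1\le h\le H$, with $H$ as small as possible in terms of $x$. Here $\lambda$ is the Liouville function, taken to vanish on the non-positive integers. Let $\nu_h(p)$ be the number of roots of $P+h$ modulo $p$, and put
\[
\Sg_x(h)\coloneqq\prod_{p\le x}\frac{1-\nu_h(p)/p}{1-1/p},\qquad
\BH_h(x)\coloneqq\Sg_x(h)\frac{x}{k\log x}.
\]
For an individual shift the expected answers are classical.

\begin{conjecture}\label{conj}
Let $h$ be fixed, with $P+h$ irreducible and without a fixed prime divisor.
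\begin{itemize}
\item[(i)] (Bateman--Horn conjecture \cite{bh}) $\pi_h(x)=(1+o(1))\BH_h(x)$ as $x\to\infty$.
\item[(ii)] (Chowla conjecture \cite{chowla}) $L_h(x)=o(x)$ as $x\to\infty$.
\end{itemize}
\end{conjecture}

\begin{remark}
For fixed $h$ as above, $\Sg_x(h)$ converges to the usual singular series. We keep the product truncated throughout. Completing it uniformly in $h$ is a separate question about zeros of Dedekind zeta functions; see \cite{kawada} for $P(t)=t^k$. The truncated product is the one that appears in the standard upper bound sieve, which gives
\begin{equation}\label{ubs}
\pi_h(N)\ll_P\Sg_x(h)\frac{N}{\log x}+N^{1/2}\qquad(x^{1/2}\le N\le x)
\end{equation}
uniformly in $h$.
\end{remark}

The averaged problem changes character at $H=x^{k-1}$. For larger $H$, a typical integer of size $x^k$ in the relevant range has many representations as $P(n)+h$. For $H=x^{k-1-\delta}$ the intervals $[P(n),P(n)+H]$ with $n\asymp x$ are disjoint. One must then find primes in a set of density $x^{-\delta}$ which carries an arbitrary weight in the variable $h$. We call this the \emph{density barrier}, and our aim is to cross it for $k\ge3$.

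\subsection{Prior results}

For $P(t)=t^k$, the method of Perelli and Zaccagnini \cite{pz} gives the Bateman--Horn asymptotic for all but $O_A(H\log^{-A}x)$ shifts $h\le H$ when $x^{k-1+\eps}\le H\le x^k$. Their paper treats the equation $N=p+n^k$; the statement for \eqref{pi} is recorded by Suzuki \cite{suzuki}, who obtains the same range with $n$ prime. Baier and Zhao \cite{bz} reached this range for $k=2$ by the dispersion method. See \cite{fz}, \cite{zhou} for related results with longer averages, and \cite{ss}, \cite{bst} for averages over several coefficients, in which $x$ is much smaller than $H$.

In degree two the density barrier was recently broken by Grimmelt, Merikoski, Pandey and Pascadi \cite{gmpp}. For $P(t)=t^2$ and $H=x^{1-\delta}$ they obtain, on average over $h$, the Bateman--Horn formula and M\"obius cancellation with relative error $O(\delta)$. They also obtain a lower bound of the correct order for $H\ge x^{4/5}$. Their Type II estimate uses Voronoi summation for binary quadratic forms, and their divisor sum estimate uses the spectral theory of roots of quadratic congruences. Both tools are specific to degree two. We know of no result on Conjecture \ref{conj} for almost all $h\le x^{k-1}$ when $k\ge3$.

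\subsection{New results}

\begin{theorem}[Almost all shifts in the sparse range]\label{main}
Let $P\in\Z[t]$ have degree $k\ge3$ and positive leading coefficient, and let $\eps>0$. There is $\delta=\delta(P,\eps)>0$ with the following property. Let $A>0$, $x\ge2$ and
\[
x^{k-1-\delta}\le H\le x^{k-1}.
\]
Then the following hold for all but $O_{P,\eps,A}(H\log^{-A}x)$ integers $1\le h\le H$.
\begin{itemize}
\item[(i)] (Cubics) If $k=3$, then $|\pi_h(x)-\BH_h(x)|\le\eps\BH_h(x)$.
\item[(ii)] (Quartics and quintics) If $k=4$, then $\pi_h(x)\ge\frac23\BH_h(x)$. If $k=5$, then $\pi_h(x)\ge\frac1{10}\BH_h(x)$.
\item[(iii)] (Products of two primes) For every $k\ge3$, $\pi^{(2)}_h(x)\ge\BH_h(x)$.
\item[(iv)] (Liouville function) For every $k\ge3$, $|L_h(x)|\le\eps x$.
\end{itemize}
\end{theorem}

Letting $\eps\to0$ slowly, we see that for $H=x^{k-1-o(1)}$ almost all shifts satisfy Conjecture \ref{conj}(ii) in every degree, and Conjecture \ref{conj}(i) in degree three. By \eqref{ubs}, the lower bounds in (ii) have the correct order of magnitude.

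Here is an outline of the proof. Put $X=x^k$. We work at the barrier itself, and prove power-saving bounds for the variance of $\sum_nf(P(n)+h)$ over $h\le x^{k-1}$, for suitable convolutions $f$. A power saving survives the restriction to $h\le x^{k-1-\delta}$. We handle Type I sums of level almost $X^{1/2}$, Type II sums with a factor in $[x^\eta,x^{1-\eta}]$, and Type $d_2$ sums, which have a smooth modulus slightly beyond $X^{1/2}$. The division into three such types, with a major arc model of power length, is as in \cite{gmpp}. We pass to primes by Harman's method \cite{harman}, with essentially the decomposition of Duke, Friedlander and Iwaniec \cite{dfi}.

In a Type II sum, the Cauchy--Schwarz inequality leads to the equation
\[
a'(P(n)+h)=a(P(n')+h'),
\]
which confines $(n,n')$ to a strip of bounded width and slope $(a'/a)^{1/k}$. We use Plancherel's theorem in the shift variable to treat one frequency $\xi$ at a time. This way of exploiting a short average comes from Gallagher \cite{gallagher} and, for correlations of primes, from Matom\"aki, Radziwi{\l}{\l} and Tao \cite{mrt}. It leaves a sum of the form
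\begin{equation}\label{model}
\sum_{(n,n')\text{ in a strip}}\phi(n)\phi'(n')\,e(\theta P(n)+\theta'P(n')),
\end{equation}
with $\theta=\xi/a$ and $\theta'=-\xi/a'$. The functions $\phi,\phi'$ are unknown, but they have periods $a,a'$. As these periods are shorter than $x$, we can remove both functions by differencing inside the strip. Proposition \ref{strip} then shows that \eqref{model} is small unless $\theta a^{k-1}$ is very close to a rational of small denominator.

The Type $d_2$ sum reduces to the mean square of a sum of Weyl sums over the Farey fractions near a point $\theta$. If $s/q$ is a Dirichlet approximant to $\theta$, the pattern formed by these fractions depends, up to dilation, mainly on $\bar s/q$. Grouping arcs by such invariants is familiar from the method of Bombieri and Iwaniec \cite{bi}. Many arcs share each pattern, and their Weyl sums are almost orthogonal, because the inner products are again of the form \eqref{model}.

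\begin{remark}
We do not compute $\delta$, which is small, and we do not obtain an asymptotic formula with $\delta$ fixed. Our Type II range has logarithmic width $1/k$. Ford and Maynard \cite[Theorem 2.7]{fm} show that with Type I level $1/2$, the width needed to detect primes lies between $0.1616$ and $0.1663$. Thus degree six is borderline, and we have not treated it, while primes in degree seven and above should need new arithmetic information.
\end{remark}

\section{Notation and preliminaries}

From now on $k\ge3$ and $x$ is large. We write
\[
X\coloneqq x^k,\qquad H_0\coloneqq x^{k-1}.
\]
We fix a smooth compactly supported $V\colon(0,\infty)\to[0,1]$. For a suitable constant $C_0$, we have $P(n)+h\in[X/C_0,C_0X]$ whenever $V(n/x)\ne0$ and $|h|\le2H_0$. Arithmetic functions are only considered on $[1,C_0X]$. We call such a function \emph{essentially bounded} if its supremum is at most $x^{o(1)}$. This class is closed under Dirichlet convolution $*$.

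Implied constants may depend on $P$, $V$ and other fixed parameters. The exponent in an expression such as $Z^{O(1)}$ depends only on $k$. A \emph{power of $x$} means $x^c$ with $c>0$ fixed. We write $\T=\R/\Z$, $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from $t$ to $\Z$, $\E$ for an average, and $\PP$ for the set of primes. A starred sum runs over reduced residues. For a sequence $c$ we put $\hat c(\theta)=\sum_hc(h)e(h\theta)$, and for a function $U$ on $\R$ we put $\hat U(\xi)=\int U(u)e(-u\xi)\,du$.

We use the large sieve
\[
\sum_{q\le Q}\ \sums_{s\ (q)}|\hat c(s/q)|^2\ll(N+Q^2)\|c\|_2^2
\]
for $c$ supported on an interval of length $N$, and its dual. For this, the Siegel--Walfisz theorem, and the first and second derivative tests for exponential sums, see \cite[Chapters 5, 7, 8]{ik}.

\subsection{Mean values of Weyl sums}

Put $W(\theta)\coloneqq\sum_nV(n/x)e(\theta P(n))$.

\begin{lemma}[Local mean values]\label{mv}
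Let $K\ge1$ and let $J$ be an interval of length $O(K/H_0)$. Then
\[
\int_J\bigl(|W|^2+X^{-2}|W'|^2\bigr)\ll Kx/H_0.
\]
If the points $\theta_i\in J$ are $1/(KX)$-separated, then $\sum_i|W(\theta_i)|\ll K^2x^{3/2}$.
\end{lemma}

\begin{proof}
The $O(x)$ frequencies $P(n)$ have size $O(X)$ and spacing $\gg H_0$. The first bound is therefore the mean value theorem for trigonometric sums with separated frequencies. Now sum the inequality $|W(\theta_i)|^2\ll\int_{\theta_i}^{\theta_i+\Delta}(\Delta^{-1}|W|^2+\Delta|W'|^2)$ with $\Delta=1/(KX)$. This gives $\sum_i|W(\theta_i)|^2\ll K^2x^2$. There are $O(K^2x)$ points, and we finish with Cauchy--Schwarz.
\end{proof}

\subsection{Diophantine approximation}

The following is the monomial case of a lemma of Green and Tao \cite[Lemma 4.5]{gt}.

\begin{lemma}[Recurrence]\label{rec}
There is $C=C(k)$ such that the following holds. Let $1\le j\le k$, $Z\ge2$, $N\ge Z^C$ and $0<\kappa\le Z^{-C}$. If $\theta,\theta_0\in\R$ and $\|\theta n^j-\theta_0\|\le\kappa$ for at least $N/Z$ integers $|n|\le N$, then $\|r\theta\|\le Z^C\kappa/N^j$ for some integer $1\le r\le Z^C$.
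\end{lemma}

Call a real number $\gamma$ \emph{$T$-irrational} if $\|m\gamma\|\ge T^{-2}$ for all integers $1\le m\le T$.

\begin{lemma}[Most slopes are irrational]\label{irr}
Let $T\ge2$.
\begin{itemize}
\item[(i)] Let $A\ge T^7$ and $a\in(A,2A]$. Then $a^{1-1/k}a'^{1/k}$ is $T$-irrational for all but $O(A/T)$ integers $a'\in(A,2A]$.
\item[(ii)] Let $Q\ge T^3$ and $q\le Q$. Then both numbers $(q'/q)^{\pm2/k}$ are $T$-irrational for all but $O(Q/T)$ integers $q'\asymp q$.
\end{itemize}
\end{lemma}

\begin{proof}
The second derivative test gives $\sum_{a'}e(ja^{1-1/k}a'^{1/k})\ll(jA)^{1/2}$ for $j\ge1$. By the Erd\H{o}s--Tur\'an inequality with $T^2$ harmonics, each $m\le T$ excludes $O(A/T^2+T^{3/2}A^{1/2})$ values of $a'$. Summing over $m$ gives (i).

In a bounded interval, the numbers that are not $T$-irrational lie in $O(T^2)$ intervals of total length $O(1/T)$. For either sign, the numbers in (ii) have spacing $\gg1/Q$. So there are $O(Q/T+T^2)$ exceptions.
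\end{proof}

\section{Reduction to a variance estimate}

For an arithmetic function $f$, put
\[
D_f(h)\coloneqq\sum_nV(n/x)f(P(n)+h).
\]
We now define its expected value. Choose $\tau$ with $P(t)=a_k(t+\tau)^k+O(t^{k-2})$, and set
\[
y(m)\coloneqq(m/a_k)^{1/k}-\tau,\qquad v(m)\coloneqq V(y(m)/x)\,y'(m).
\]
Thus $v$ is supported on $m\asymp X$, has size $O(1/H_0)$, and has integral $x\int V$. For $(s,q)=1$ let
\[
G(s/q)\coloneqq\frac1q\sum_{n\ (q)}e\Bigl(\frac{sP(n)}q\Bigr),\qquad
A_f(s/q)\coloneqq G(s/q)\sum_mf(m)v(m)e\Bigl(-\frac{sm}q\Bigr),
\]
and let
\[
M_f^R(h)\coloneqq\sum_{q\le R}\ \sums_{s\ (q)}A_f(s/q)e(sh/q),\qquad M_f\coloneqq M_f^{x^{1/2}}.
\]
We measure the error by the seminorm
\[
\Var(f)\coloneqq\Bigl(\frac1{H_0x^2}\sum_{1\le h\le H_0}|D_f(h)-M_f(h)|^2\Bigr)^{1/2}.
\]

\begin{proposition}[Estimates for Type I, II and $d_2$ sums]\label{types}
For each $0<\eta\le1/4$ there is $\delta=\delta(k,\eta)>0$ such that the following hold for essentially bounded $\alpha,\beta$.
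\begin{itemize}
\item[(i)] (Type I) If $\alpha$ is supported on $[1,X^{1/2}x^{-\eta}]$, then $\Var(\alpha*1)\ll x^{-\delta}$.
\item[(ii)] (Type II) If $\alpha$ is supported on $[x^\eta,x^{1-\eta}]$, then $\Var(\alpha*\beta)\ll x^{-\delta}$.
\end{itemize}
There is also $\eta_0=\eta_0(k)\in(0,1/20]$ such that the following holds.
\begin{itemize}
\item[(iii)] (Type $d_2$) Let $\alpha(d)=1_{r|d}\psi(d)$, where $r\le x^{\eta_0}$ and $\psi\in C^1(0,\infty)$ vanishes beyond $X^{1/2}x^{\eta_0}$ and obeys $|\psi(t)|+t|\psi'(t)|\ll1$. Then $\Var(\alpha*1)\ll x^{-\eta_0/(3k)}$.
\end{itemize}
\end{proposition}

We prove this in Sections \ref{circle}--\ref{strips}, after deducing Theorem \ref{main} from it. The first step is to evaluate $M_f$.

\begin{lemma}[Truncating the main term]\label{trunc}
For $H\ge x$ and $1\le R\le x^{1/2}$,
\[
\sum_{1\le h\le H}|M_f(h)-M_f^R(h)|^2\ll Hx^2R^{-1/k}\|f\|_\infty^2.
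\]
\end{lemma}

\begin{proof}
By the dual large sieve, the left side is $\ll H\sum_{R<q\le x^{1/2}}\sum^*_s|A_f(s/q)|^2$. Hua's bound $G(s/q)\ll q^{-1/k+o(1)}$ \cite[Theorem 7.1]{vaughan} gives $|G(s/q)|^2\ll R^{-1/k}$. By the large sieve, the remaining sum is $\ll X\|fv\|_2^2\ll x^2\|f\|_\infty^2$.
\end{proof}

We say that a statement holds for \emph{typical} $h$ if, for each fixed $A$, it fails for only $O(H\log^{-A}x)$ integers $1\le h\le H$. Define
\[
\xi_q(h)\coloneqq\frac{\mu(q)}{\varphi(q)}\sums_{s\ (q)}G(s/q)e(sh/q)=\mu^2(q)\prod_{p|q}\frac{1-\nu_h(p)}{p-1},
\]
so that $\Sg_x(h)=\prod_{p\le x}(1+\xi_p(h))$. Note that $\nu_h(p)\le\max(k,a_k)$.

\begin{lemma}[The singular series]\label{sing}
Let $H\ge x^{3/2}$ and $R\ge1$. For any coefficients $|b_q|\le1$,
\begin{equation}\label{xi}
\sum_{1\le h\le H}\Bigl|\sum_{R<q\le x}b_q\xi_q(h)\Bigr|^2\ll HR^{-1/4}.
\end{equation}
If $A,B>0$ and $R$ is a sufficiently large power of $\log x$, then
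\[
\sum_{q\le R}\xi_q(h)=\Sg_x(h)+O(\log^{-B}x)
\]
for all but $O(H\log^{-A}x)$ integers $1\le h\le H$.
\end{lemma}

\begin{proof}
The Fourier expansion of $\xi_q$ involves only reduced fractions with denominator $q$. By Parseval, the squares of its coefficients sum to at most $\|\xi_q\|_\infty^2\ll q^{-7/4}$. By the dual large sieve, a block $Q<q\le2Q$ with $Q\le x$ has squared $\ell^2$ norm $\ll(H+Q^2)Q^{-3/4}\ll HQ^{-1/4}$. The triangle inequality gives \eqref{xi}.

Let $w=\exp(\sqrt{\log x})$. By \eqref{xi}, for typical $h$,
\[
\prod_{w<p\le x}(1+\xi_p(h))=\exp\Bigl(\sum_{w<p\le x}\xi_p(h)+O(1/w)\Bigr)=1+O(w^{-1/10}).
\]
The product over $p\le w$ is $O(\log x)$, and it equals the sum of $\xi_q(h)$ over $w$-smooth $q$. By Rankin's trick, the terms $q>x$ contribute at most $x^{-1/\log w}\prod_{p\le w}(1+O(1/p))\ll w^{-1/2}$. The terms $R<q\le x$ are handled by \eqref{xi} and Chebyshev's inequality.
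\end{proof}

Given $0<\eta\le1/4$, put $z\coloneqq x^{1-2\eta}$, and let $\rho$ be the indicator function of the integers with no prime factor below $z$. Write $\mathcal M(f)\coloneqq\sum_mf(m)v(m)$.

\begin{corollary}\label{typical}
Let $f=\beta*g$ with $g\in\{\rho,1_\PP,\lambda\}$, where $\beta$ is bounded and supported on integers $d\le X^{2/3}$ with no prime factor below $x^\eta$. Suppose that $\Var(f)\ll x^{-\delta}$ with $0<\delta\le1/2$, and that $H_0x^{-\delta}\le H\le H_0$. Then for each fixed $B$ and typical $h$,
\[
D_f(h)=\Sg_x(h)\mathcal M(f)+O(x\log^{-B}x),
\]
where the main term is omitted if $g=\lambda$.
\end{corollary}

\begin{proof}
Fix $A$, and let $R$ be a large power of $\log x$. We have $\sum_{h\le H}|D_f-M_f|^2\ll Hx^{2-\delta}$, and $f$ is bounded. By Lemma \ref{trunc}, $D_f(h)=M_f^R(h)+O(x\log^{-B}x)$ outside a set of size $O(H\log^{-A}x)$.

Let $q\le R$, $(s,q)=1$ and $X^{1/4}\le N\le C_0X$. For any fixed $B'$, the Siegel--Walfisz theorem gives
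\[
\sum_{n\le N}g(n)e(sn/q)=\frac{\mu(q)}{\varphi(q)}\sum_{n\le N}g(n)+O(N\log^{-B'}x),
\]
with no main term if $g=\lambda$. (For $g=\rho$ it is applied to the largest prime factor of $n$.) Every $d$ in the support of $\beta$ is coprime to $q$. Partial summation and summation over $d$ thus give
\[
A_f(s/q)=\frac{\mu(q)}{\varphi(q)}G(s/q)\mathcal M(f)+O(x\log^{1-B'}x),
\]
with the same convention. Take $B'$ large and apply Lemma \ref{sing}.
\end{proof}

\section{Combinatorial decompositions}

In this section we deduce Theorem \ref{main} from Proposition \ref{types}. We choose $V$ first, then a small $\eta\le\eta_0/(10k)$, and finally $\delta$.

Put $D\coloneqq X^{1/2}x^{-2\eta}$. Fix a smooth $\psi_0$ with $1_{[-2\eta,\eta]}\le\psi_0\le1_{[-3\eta,2\eta]}$, and let
\[
\psi(d)\coloneqq\psi_0\Bigl(\frac{\log(d/X^{1/2})}{\log x}\Bigr).
\]

\begin{lemma}[Combinatorial decomposition]\label{comb}
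There is $\delta=\delta(k,\eta)>0$ such that $\Var(f)\ll x^{-\delta}$ for each of the functions $f=\rho$, $f=(\psi\rho)*\rho$ and $f=1_{\mathcal P}*\rho$, where $\mathcal P$ is any set of primes in $[z,D]$.
\end{lemma}

\begin{proof}
Call a function \emph{bilinear} if it is an integral of Type II convolutions, with uniformly essentially bounded factors, against a measure of total variation at most $x^{o(1)}$. Proposition \ref{types}(ii) extends to bilinear functions by Minkowski's inequality. The class is preserved by convolution with essentially bounded functions. It is also preserved by multiplication by $d^{it}$, and hence, by Fourier inversion of $\psi_0$, by multiplication by $\psi$.

Let $\Pi=\prod_{p<z}p$, and let $p^-(n)$ be the least prime factor of $n$, with $p^-(1)=\infty$. We have $\rho(m)=\sum_{d|(m,\Pi)}\mu(d)$. Each $d|\Pi$ with $d>x^\eta$ factors uniquely as $d=ad'$, where $a/p^-(a)\le x^\eta<a$ and every prime factor of $d'$ is less than $p^-(a)$. Summing over $d'$ gives
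\[
\rho(m)=(\mu_0*1)(m)+\sum_{\substack{ab=m,\ a|\Pi\\a/p^-(a)\le x^\eta<a}}\mu(a)1_{p^-(a)\le p^-(b)},
\]
where $\mu_0(d)=\mu(d)1_{d|\Pi}1_{d\le x^\eta}$. In the last sum $x^\eta<a\le x^{1-\eta}$. With $N=\lceil z\rceil$ we have
\[
1_{p^-(a)\le p^-(b)}=\int_0^1e\bigl(t\min(p^-(b),N)-tp^-(a)\bigr)\sum_{j=0}^Ne(-jt)\,dt,
\]
and the kernel has $L^1$ norm $O(\log x)$. Hence $\rho-\mu_0*1$ is bilinear.

So $\rho$ and $1_{\mathcal P}*\rho$ differ by bilinear functions from Type I sums. Likewise, $(\psi\rho)*\rho$ differs by a bilinear function from
\[
\sum_{r_1,r_2\le x^\eta}\mu_0(r_1)\mu_0(r_2)\,\alpha_{r_1,r_2}*1,\qquad\alpha_{r_1,r_2}(d)\coloneqq1_{r_1r_2|d}\,\psi(d/r_2).
\]
By Proposition \ref{types}(iii), this has seminorm $O(x^{2\eta-\eta_0/(3k)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Sg_x(h)=0$, then a bounded prime divides every value of $P+h$. Then $\pi_h(x)=0$ unless $h=O(1)$, and (i)--(iii) are trivial. Otherwise $\Sg_x(h)\gg\log^{-k}x$, and the error term in Corollary \ref{typical} is negligible. Put $\mathcal M_0\coloneqq\frac{x}{k\log x}\int V$. Except in the upper bound for cubics, we take $V\le1_{[0,1]}$ with $\int V$ close to $1$.

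\emph{Lower bounds for primes.} Let
\[
f^-\coloneqq\rho-1_{\PP\cap[z,D]}*\rho-(\psi\rho)*\rho.
\]
On $[X/C_0,C_0X]$ we have $f^-\le1_\PP$. Indeed, the least prime factor $p$ of a composite number in this range has either $p\le D$ or $\psi(p)=1$.

The upper bound sieve gives $\mathcal M((\psi\rho)*\rho)\ll\eta\mathcal M_0$, with a constant independent of $\eta$. Suppose $\rho(m)=1$ and $m$ has $j$ prime factors. The first two terms of $f^-(m)$ sum to $1$ if $j=1$, to at least $0$ if $j=2$ (as $D^2<X/C_0$), and to at least $1-j$ in general. By the prime number theorem, the sum of $v(m)$ over such $m$ is $(I_j(u)+o(1))\mathcal M_0$, where $u=k/(1-2\eta)$ and
\[
I_1(u)=1,\qquad I_j(u)=1_{u\ge j}\int_{j-1}^{u-1}I_{j-1}(t)\frac{dt}t\quad(j\ge2).
\]
Therefore
\begin{equation}\label{mass}
\mathcal M(f^-)\ge\Bigl(1-\sum_{j\ge3}(j-1)I_j(k)-O(\eta)\Bigr)\mathcal M_0.
\end{equation}
The sum vanishes for $k=3$. The function $\log(t-1)/t$ is concave on $[2,4]$, so the midpoint rule overestimates its integral. With step $1/2$ this gives $I_3(4)<0.152$ and $I_3(5)<0.411$. Concavity also gives $I_3(t)\le(t-3)^2/4$ on $[3,4]$, so
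\[
I_4(5)\le\int_3^4\frac{(t-3)^2}{4t}\,dt<0.023.
\]
For small $\eta$, the factor in \eqref{mass} thus exceeds $0.69$ if $k=4$ and $0.105$ if $k=5$. By Lemma \ref{comb}, Corollary \ref{typical} applies to each term of $f^-$. Since $\pi_h(x)\ge D_{f^-}(h)$, we obtain (ii) and the lower bound in (i).

\emph{The upper bound for cubics.} Let $k=3$ and $\mathcal P=\PP\cap(x^{1+5\eta},D]$, and put $f^+\coloneqq\rho-1_{\mathcal P}*\rho$. Suppose $m\in[X/C_0,C_0X]$ has $\rho(m)=1$ and two prime divisors in $\mathcal P$. As $D^2<m$, it has a third prime factor, so $m\ge x^{2+10\eta}z=x^{3+8\eta}$, which is impossible. Hence $f^+\ge1_\PP$ on this range.

The difference $f^+-1_\PP$ is at most $\rho$, and is supported on numbers whose least prime factor lies in $[z,x^{1+5\eta}]\cup(D,(C_0X)^{1/2}]$. So $\mathcal M(f^+)\le(1+O(\eta))\mathcal M_0$. Take $1_{[\eps',1]}\le V\le1_{[0,1+\eps']}$ with $\eps'$ small in terms of $P$ and $\eps$. Then $\pi_h(x)\le D_{f^+}(h)+\pi_h(\eps'x)$, and Corollary \ref{typical} and \eqref{ubs} complete (i).

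\emph{Products of two primes.} The function $f=1_{\PP\cap[x^{1/4},x^{3/4}]}*1_\PP$ is of Type II, and $\pi_h^{(2)}(x)\ge D_f(h)$. Also $\mathcal M(f)\ge(\log3+o(1))\mathcal M_0$. As $\log3>1$, we get (iii).

\emph{The Liouville function.} We use Tur\'an's second moment argument. Let $\mathcal P=\PP\cap[x^\eta,x^{1/4}]$, and let $\omega_{\mathcal P}(m)$ count the primes of $\mathcal P$ dividing $m$. Then $\lambda\omega_{\mathcal P}=-1_{\mathcal P}*\lambda$ is of Type II, so $D_{\lambda\omega_{\mathcal P}}(h)\ll x/\log x$ for typical $h$. By \eqref{xi}, typical $h$ also satisfy
\[
E_h\coloneqq\sum_{p\in\mathcal P}\frac{\nu_h(p)}p=\sum_{p\in\mathcal P}\Bigl(\frac1p-\frac{p-1}p\xi_p(h)\Bigr)=\log\frac1{4\eta}+o(1).
\]
Expanding the square gives $\sum_{n\le x}(\omega_{\mathcal P}(P(n)+h)-E_h)^2\ll xE_h+x^{1/2}$. By Cauchy--Schwarz, $D_\lambda(h)\ll xE_h^{-1/2}$, with a constant independent of $\eta$. Since $|L_h(x)-D_\lambda(h)|\le(1-\int V+o(1))x$, part (iv) follows for small $\eta$.
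\end{proof}

\section{Applying the circle method}\label{circle}

We turn to Proposition \ref{types}. Let $R\le x^{1/10}$ be a power of $x$. Let $\mathfrak M(R)$ be the set of $\theta\in\T$ within $R/H_0$ of a fraction with denominator at most $R$. Call a sequence $c$ \emph{$R$-minor} if it is supported on $[-2H_0,2H_0]$, has $\|c\|_2^2\le H_0$, and obeys $|\hat c|\le1/X$ on $\mathfrak M(R)$. Write
\[
\Sigma(f,c)\coloneqq\sum_hc(h)D_f(h).
\]

\begin{proposition}[Removing the major arcs]\label{major}
Let $f$ be one of the convolutions in Proposition \ref{types}. Put $\kappa=\eta/2$ in the Type II case and $\kappa=1$ otherwise. Then
\[
\Var(f)\ll x^{o(1)}\bigl(R^{-1/(2k)}+R^{O(1)}x^{-\kappa}\bigr)+X^{-1}\sup_{c\ R\text{-minor}}|\Sigma(f,c)|.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{trunc} and duality, it is enough to bound
\begin{equation}\label{dual}
X^{-1}\sum_hc(h)\bigl(D_f(h)-M_f^R(h)\bigr)
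\end{equation}
for $c$ supported on $[1,H_0]$ with $\|c\|_2^2\le H_0$. Fix a smooth $U$ with $1_{[0,1]}\le U\le1_{[-1,2]}$. Fourier expansion modulo $N=\lceil4H_0\rceil$ gives
\[
c(h)=U(h/H_0)\sum_{t\ (N)}b_te(-th/N),\qquad\sum_t|b_t|^2=\|c\|_2^2/N\le1.
\]
There are $O(R^3)$ values of $t$ for which $t/N$ is within $2R/H_0$ of a fraction with denominator at most $R$. By Parseval and the rapid decay of $\hat U$, the other $t$ together give an $R$-minor sequence, and its pairing with $M_f^R$ is $O(1)$. It therefore suffices to bound \eqref{dual} by $R^{O(1)}x^{-\kappa+o(1)}$ when
\[
c(h)=e(-sh/q)U_1(h/H_0),\qquad U_1(u)=U(u)e(-bu),
\]
with $q\le R$, $(s,q)=1$ and $|b|\le2R$.

Distinct fractions in $M_f^R$ are $R^{-2}$-separated, so Poisson summation gives
\begin{equation}\label{mt}
\sum_hc(h)M_f^R(h)=H_0\hat U_1(0)A_f(s/q)+O(1).
\end{equation}
On the other hand,
\[
\Sigma(f,c)=\sum_mf(m)e\Bigl(-\frac{sm}q\Bigr)\sum_nV\Bigl(\frac nx\Bigr)e\Bigl(\frac{sP(n)}q\Bigr)U_1\Bigl(\frac{m-P(n)}{H_0}\Bigr).
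\]
Write $y=y(m)$ and $\Delta=H_0y'(m)\asymp1$. Only $n=y+O(1)$ contribute, and for these $(m-P(n))/H_0=(y-n)/\Delta+O(1/x)$. Up to $O(R/x)$, the inner sum is therefore
\[
V\Bigl(\frac yx\Bigr)\sum_ne\Bigl(\frac{sP(n)}q\Bigr)U_1\Bigl(\frac{y-n}\Delta\Bigr)
=V\Bigl(\frac yx\Bigr)\Delta\sum_{j\in\Z}G_j\,e\Bigl(\frac{jy}q\Bigr)\hat U_1\Bigl(\frac{\Delta j}q\Bigr)
\]
by Poisson summation, where $G_j=\frac1q\sum_{n\ (q)}e((sP(n)-jn)/q)$. The term $j=0$ reproduces the main term of \eqref{mt}, and the terms $|j|>R^3$ are negligible. By partial summation it remains to show that
\begin{equation}\label{osc}
\sum_{m\in J}f(m)e\Bigl(\frac{jy(m)-sm}q\Bigr)\ll R^{O(1)}Xx^{-\kappa+o(1)}
\end{equation}
for $1\le|j|\le R^3$ and intervals $J\subset[X/C_0,C_0X]$.

In the Type I and Type $d_2$ cases, write $m=d(n_0+qi)$ with $d\le X^{1/2}x^{1/20}$ and $0\le n_0<q$. The derivative of $jy(m)/q$ in $i$ is monotone and of size $\asymp|j|d/H_0=o(1)$. By the first derivative test the sum over $i$ is $O(H_0/d)$, and \eqref{osc} follows.

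In the Type II case, write $m=an$ and restrict $a$ to a residue class modulo $q$ in a dyadic range $(A,2A]$. Then $e(-san/q)$ can be absorbed into $\beta(n)$. Apply Cauchy--Schwarz in $n$. For $a\ne a'$, the phase $j(y(an)-y(a'n))/q$ has a monotone derivative of size $\asymp|j||a-a'|/(qH_0)=o(1)$. So the square of the restricted sum is
\[
\ll x^{o(1)}\frac XA\Bigl(X+\sum_{a\ne a'}\frac{qH_0}{|a-a'|}\Bigr)\ll x^{o(1)}X^2\Bigl(\frac1A+\frac Rx\Bigr).
\]
As $A\gg x^\eta$, this gives \eqref{osc}.
\end{proof}

\section{Proof of Proposition \ref{types}}

For $\gamma>0$, define a norm on $\R^2$ by
\[
|(n,n')|_\gamma\coloneqq\max\bigl(|n|/x,\ |n'-\gamma n|\bigr).
\]
Its unit ball is a strip of length $\asymp x$ and width $\asymp1$ when $\gamma\asymp1$. We will use the following estimate, whose proof is deferred to Section \ref{strips}.

\begin{proposition}[Weyl sums over a strip]\label{strip}
There is $C=C(k)\ge1$ such that the following holds. Let $Z,T$ be powers of $x$ with $T\ge Z^C$. Let $\gamma\asymp1$, and let $1\le a,a'\le x/T^3$ be integers such that $a\gamma$ and $a'/\gamma$ are $T$-irrational. Let $\Psi\colon\R^2\to\C$ be $O(1)$, supported where $|\cdot|_\gamma\ll1$, and $Z$-Lipschitz for this norm. Let $\phi,\phi'\colon\Z\to\C$ have periods $a,a'$ and mean square at most $1$. If $\theta,\theta'\in\R$ and
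\begin{equation}\label{large}
\Bigl|\sum_{n,n'}\Psi(n,n')\phi(n)\phi'(n')e\bigl(\theta P(n)+\theta'P(n')\bigr)\Bigr|\ge\frac xZ,
\end{equation}
then $\|r\theta a^{k-1}\|\le Z^C(a/x)^{k-1}$ for some integer $1\le r\le Z^C$.
\end{proposition}

Each row and each column of the strip contains $O(1)$ lattice points, so
\begin{equation}\label{l2}
\sum_{|(n,n')|_\gamma\ll1}\bigl(|\phi(n)|^2+|\phi'(n')|^2\bigr)\ll x.
\end{equation}
In particular the sum in \eqref{large} is $O(x)$, with no irrationality hypothesis.

In the rest of this section $c$ is an $R$-minor sequence.

\subsection{Type I sums}

Detecting $d\mid P(n)+h$ by additive characters and reducing the fractions, we find
\begin{equation}\label{farey}
\Sigma(\alpha*1,c)=\sum_q\frac{\tilde\alpha(q)}q\sums_{s\ (q)}\hat c(s/q)W(s/q),\qquad\tilde\alpha(q)\coloneqq\sum_g\frac{\alpha(gq)}g\ll x^{o(1)}.
\end{equation}
The terms $q\le R$ contribute $O(1)$. Let $Q\le X^{1/2}$. Since $P$ is injective on $n\asymp x$, the divisor bound gives
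\[
\sum_{Q<q\le2Q}\sum_{s\ (q)}|W(s/q)|^2\ll Q\sum_{n,n'\asymp x}\ \sum_{\substack{Q<q\le2Q\\q|P(n)-P(n')}}1\ll Q^2x+Qx^{2+o(1)}.
\]
The corresponding sum of $|\hat c(s/q)|^2$ over reduced fractions is $O((H_0+Q^2)H_0)$. By Cauchy--Schwarz and the bound $Q/H_0\le x^{-1/2}$,
\begin{equation}\label{t1}
\sum_{Q<q\le2Q}\frac1q\sums_{s\ (q)}|\hat c(s/q)W(s/q)|\ll Xx^{o(1)}\Bigl(Q^{-1/2}+x^{-1/4}+\frac Q{X^{1/2}}\Bigr).
\end{equation}
Sum this over dyadic $R\le Q\le X^{1/2}x^{-\eta}$, and take $R$ to be a small power of $x$ in Proposition \ref{major}. This proves Proposition \ref{types}(i).

\subsection{Type II sums}

Choose $R$ so that the factor $R^{O(1)}$ in Proposition \ref{major} is at most $x^{\eta/4}$. Put $T=x^{\eta/10}$, and let $Z$ be a power of $x$ that is sufficiently small in terms of $k$ and $\eta$. We may restrict $\alpha$ to $(A,2A]$ with $x^\eta\ll A\ll x^{1-\eta}$, and it suffices to prove
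\begin{equation}\label{t2}
\Sigma(\alpha*\beta,c)\ll Xx^{o(1)}Z^{-1/40}.
\end{equation}
We have
\[
\Sigma(\alpha*\beta,c)=\sum_{a,b}\alpha(a)\beta(b)w(ab),\qquad w(m)\coloneqq\sum_nV(n/x)c(m-P(n)).
\]
The translates of $c$ here have bounded overlap, so $\|w\|_2^2\ll X$.

There are $O(AZ^{-1/20})$ values of $a$ whose squarefull part exceeds $Z^{1/10}$. By Cauchy--Schwarz and the divisor bound, their contribution to \eqref{t2} is acceptable, and we discard them. For the remaining $a$, the polynomial $P$ takes each value modulo $a$ at most $K\coloneqq x^{o(1)}Z^{1/10}$ times per period. By Cauchy--Schwarz in $b$,
\begin{equation}\label{cs}
|\Sigma(\alpha*\beta,c)|^2\ll x^{o(1)}\frac XA\sum_{a,a'}|S(a,a')|,\qquad S(a,a')\coloneqq\sum_{b\in\Z}w(ab)\overline{w(a'b)}.
\end{equation}

Put $\gamma=(a'/a)^{1/k}$. If $c(ab-P(n))c(a'b-P(n'))\ne0$ with $n,n'\asymp x$, then $P(n')=\gamma^kP(n)+O(H_0)$, and so $n'=\gamma n+O(1)$. We may thus replace the weight $V(n/x)V(n'/x)$ in $S(a,a')$ by
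\[
\Psi(n,n')=V(n/x)V(n'/x)\chi(n'-\gamma n),
\]
where $\chi$ is a fixed smooth compactly supported function equal to $1$ on a large interval. For $0\le\xi<1$,
\[
\sum_bc(ab-P(n))e(b\xi)=e\Bigl(\frac{\xi P(n)}a\Bigr)\phi_{a,\xi}(n),\qquad\phi_{a,\xi}(n)\coloneqq\sum_{h\equiv-P(n)\ (a)}c(h)e\Bigl(\frac{h\xi}a\Bigr).
\]
The function $\phi_{a,\xi}$ has period $a$. By Plancherel in $b$,
\begin{equation}\label{planch}
S(a,a')=\int_0^1\sum_{n,n'}\Psi(n,n')\phi_{a,\xi}(n)\overline{\phi_{a',\xi}(n')}\,e\Bigl(\frac{\xi P(n)}a-\frac{\xi P(n')}{a'}\Bigr)\,d\xi.
\end{equation}
Let $N_a(\xi)$ be the mean square of $\phi_{a,\xi}$. By the definition of $K$ and Parseval modulo $a$, we have $N_a(\xi)\le Ka^{-2}\sum_{s\ (a)}|\hat c((\xi+s)/a)|^2$. Hence, for measurable $E\subset\T$,
\begin{equation}\label{na}
\int_EN_a(\xi)\,d\xi\le\frac Ka\int_{\{\theta\in\T:\ a\theta\in E\}}|\hat c(\theta)|^2\,d\theta\le\frac{KH_0}a.
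\end{equation}
Together with \eqref{l2}, this gives $S(a,a')\ll KX/A$ for all pairs.

Let $E_a$ be the set of $\xi\in\T$ with $\|r\xi a^{k-2}\|\le Z^C(2A/x)^{k-1}$ for some $1\le r\le Z^C$, where $C$ is as in Proposition \ref{strip}. Put
\[
m_a\coloneqq\frac1{H_0}\int_{a\theta\in E_a}|\hat c(\theta)|^2\,d\theta.
\]
By Lemma \ref{irr}(i), both $a\gamma$ and $a'/\gamma$ are $T$-irrational for all but $O(A^2/T)$ pairs. For such a pair and $\xi\notin E_a$, Proposition \ref{strip} bounds the integrand of \eqref{planch} by $xZ^{-1}(N_a(\xi)N_{a'}(\xi))^{1/2}$. For $\xi\in E_a$ we use \eqref{l2} instead. Cauchy--Schwarz in $\xi$ and \eqref{na} then give
\begin{equation}\label{good}
S(a,a')\ll\frac{KX}A\bigl(Z^{-1}+m_a^{1/2}\bigr).
\end{equation}

Suppose that $a\theta\in E_a$ for at least $A/Z$ values of $a$. Then a single $r\le Z^C$ satisfies $\|r\theta a^{k-1}\|\le Z^C(2A/x)^{k-1}$ for at least $A/Z^{C+1}$ of them. Lemma \ref{rec} gives $\|r'\theta\|\le Z^{O(1)}/H_0$ with $1\le r'\le Z^{O(1)}$, so $\theta\in\mathfrak M(R)$ if $Z$ is small enough. Since $c$ is $R$-minor, we conclude that $\sum_am_a\ll A/Z$. Now \eqref{cs} and \eqref{good} give
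\[
|\Sigma(\alpha*\beta,c)|^2\ll x^{o(1)}KX^2\bigl(T^{-1}+Z^{-1/2}\bigr).
\]
This implies \eqref{t2}, and hence Proposition \ref{types}(ii).

\subsection{Type $d_2$ sums}

Put $R=Z=x^{\eta_0}$. We use further parameters $Z_1,Z_2,Z_3$. Each term of the list $Z,Z_1,Z_2,Z_3$ is a sufficiently large power of the previous one, with exponents depending only on $k$. We choose $\eta_0$ last, so that $Z_3$ is a sufficiently small power of $x$.

\emph{Step 1: localizing the frequency.} Fix a smooth $\chi_0$ with $1_{[2,\infty)}\le\chi_0\le1_{[1,\infty)}$. By \eqref{t1}, inserting the factor $\chi_0(qZ/X^{1/2})$ changes \eqref{farey} by $O(Xx^{o(1)}Z^{-1/2})$. What remains is
\[
\Sigma_1\coloneqq X^{-1/2}\sum_d\beta(d)\sums_{j\ (d)}\hat c(j/d)W(j/d),\qquad\beta(d)\coloneqq\frac{X^{1/2}}d\chi_0\Bigl(\frac{dZ}{X^{1/2}}\Bigr)\tilde\alpha(d).
\]
By Proposition \ref{major} it suffices to show that $\Sigma_1\ll X/Z$. The function $\beta$ is supported on $[X^{1/2}/Z,ZX^{1/2}]$. The condition $r|gd$ in the sum $\tilde\alpha(d)$ depends only on $d$ modulo $r$, so
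\begin{equation}\label{lip}
|\beta(d)|\le Z^2,\qquad|\beta(d)-\beta(d')|\le Z^2|\log(d/d')|\quad\text{if }d\equiv d'\ (r).
\end{equation}

Fix a smooth even $\Omega\ge0$ of integral $1$, supported on $[-\frac1{100},\frac1{100}]$. Then $\hat\Omega\asymp1$ on $[-2,2]$. With $c_1(h)=c(h)/\hat\Omega(h/H_0)$ on the support of $c$, we have $\hat c(t)=H_0\int_\R\hat c_1(\theta)\Omega(H_0(t-\theta))\,d\theta$. Therefore $\Sigma_1=H_0X^{-1/2}\int_0^1\hat c_1F$, where
\[
F(\theta)\coloneqq\sum_{\substack{j\in\Z,\ d\ge1\\(j,d)=1}}\beta(d)\,\Omega\bigl(H_0(j/d-\theta)\bigr)W(j/d).
\]
By Cauchy--Schwarz, it is enough to prove
\begin{equation}\label{goal}
\int_0^1|F(\theta)|^2\,d\theta\ll x^3/Z^2.
\end{equation}
The fractions $j/d$ are $1/(Z^2X)$-separated, so Lemma \ref{mv} gives $F\ll Z^4x^{3/2}$ everywhere.

Let $Q\coloneqq H_0^{1/2}$, and note that $Q\ge x$. Write $\theta=s/q+\vartheta$ with $(s,q)=1$, $q\le Q$ and $|\vartheta|\le1/(qQ)$, taking $q$ minimal. The $\theta$ with $q\le Q/Z_1$ have measure $O(1/Z_1)$, so their contribution to \eqref{goal} is acceptable. From now on $Q/Z_1<q\le Q$, and hence $|\vartheta|\le Z_1/H_0$.

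\emph{Step 2: changing coordinates.} Define $0\le s^*<q$ by $ss^*\equiv-1\ (q)$, and put $\omega=s^*/q$. The substitution
\[
\ell=qj-sd,\qquad i=\frac{d-s^*\ell}q=-s^*j+\frac{1+ss^*}q\,d
\]
has integer coefficients and determinant $1$. So it preserves coprimality. In these variables
\[
d=q(i+\omega\ell),\qquad\frac jd=\frac sq+\frac{\sigma_\theta(i,\ell)}{q^2},\qquad\sigma_\theta(i,\ell)\coloneqq\frac\ell{i+\omega\ell}.
\]
Writing $W_{s,q}(\sigma)\coloneqq W(s/q+\sigma/q^2)$, we get
\begin{equation}\label{coord}
F(\theta)=\sum_{\substack{(i,\ell)=1\\i+\omega\ell>0}}b_\theta(i,\ell)W_{s,q}(\sigma_\theta(i,\ell)),
\end{equation}
where
\[
b_\theta(i,\ell)\coloneqq\beta(qi+s^*\ell)\,\Omega\Bigl(\frac{H_0}{q^2}\sigma_\theta(i,\ell)-H_0\vartheta\Bigr).
\]
We set $b_\theta=0$ when $i+\omega\ell\le0$. On the support of $b_\theta$ we have $|\sigma_\theta|\le2$ and $0<i+\omega\ell\le ZZ_1x^{1/2}$.

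\emph{Step 3: grouping the arcs.} Partition the $\theta$ into \emph{cells} by fixing $q$ and $s^*$ modulo $r$, and by confining each of $\log q$, $H_0\vartheta$ and $x\omega$ to an interval of length $1/Z_2$. There are at most $Z_2^{O(1)}x$ cells. Put $\epsilon\coloneqq1/(xZ_2)$.

Fix a cell and a point $\theta_0$ in it. For $\theta$ in the cell, let $\mathcal Q$ be the set of coprime pairs at which $b_\theta$ or $b_{\theta_0}$ is non-zero. On $\mathcal Q$, the values of $i+\omega\ell$ for $\theta$ and $\theta_0$ have ratio $1+O(\epsilon)$. So the two values of $d$ have ratio $1+O(1/Z_2)$, and they are congruent modulo $r$. By \eqref{lip},
\begin{equation}\label{close}
\sigma_\theta-\sigma_{\theta_0}\ll\epsilon,\qquad b_\theta-b_{\theta_0}\ll Z_1^{O(1)}/Z_2\qquad\text{on }\mathcal Q.
\end{equation}
Distinct pairs in $\mathcal Q$ are not proportional, so
\[
|\sigma_\theta(i,\ell)-\sigma_\theta(i',\ell')|=\frac{|\ell i'-\ell'i|}{(i+\omega\ell)(i'+\omega\ell')}\ge\frac1{Z_1^{O(1)}x},
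\]
and likewise for $\theta_0$. In particular $\#\mathcal Q\le Z_1^{O(1)}x$, and intervals of length $O(\epsilon)$ around the points $\sigma_{\theta_0}(i,\ell)$ are disjoint. Define
\[
g\coloneqq\frac1\epsilon\sum_{(i,\ell)=1}b_{\theta_0}(i,\ell)\,1_{[\sigma_{\theta_0}(i,\ell),\ \sigma_{\theta_0}(i,\ell)+\epsilon]}.
\]
This function depends only on the cell. It is supported on $[-4,4]$, and $\|g\|_2^2\le Z_2^{O(1)}x^2$.

In \eqref{coord}, replace $b_\theta$ by $b_{\theta_0}$. By \eqref{close} and Lemma \ref{mv}, this costs $Z_1^{O(1)}x^{3/2}/Z_2$. Next replace each value $W_{s,q}(\sigma_\theta)$ by the average of $W_{s,q}$ over $[\sigma_{\theta_0},\sigma_{\theta_0}+\epsilon]$. The cost is at most $O(Z^2)$ times the integral of $|W_{s,q}'|$ over a subset of $[-4,4]$ of measure $Z_1^{O(1)}/Z_2$. Lemma \ref{mv} gives $\int_{-4}^4|W_{s,q}'|^2\le Z_1^{O(1)}x^3$. Hence
\begin{equation}\label{approx}
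F(\theta)=\int gW_{s,q}+O\bigl(Z_1^{O(1)}Z_2^{-1/2}x^{3/2}\bigr),
\end{equation}
and the error term is acceptable for \eqref{goal}.

\emph{Step 4: almost orthogonality.} Fix a Schwartz function $\Xi\ge1_{[-4,4]}$ with $\hat\Xi$ compactly supported. In $L^2(\Xi(\sigma)\,d\sigma)$,
\[
\langle W_{s,q},W_{s',q'}\rangle=\sum_{n,n'}\Psi(n,n')\,e\Bigl(\frac{sP(n)}q-\frac{s'P(n')}{q'}\Bigr),
\]
where $\gamma=(q'/q)^{2/k}$ and
\[
\Psi(n,n')=V(n/x)V(n'/x)\,\hat\Xi\Bigl(\frac{P(n')-\gamma^kP(n)}{q'^2}\Bigr).
\]
Let both fractions come from our cell, so that $\gamma\asymp1$. Then $\Psi$ is supported where $|\cdot|_\gamma\ll1$. The quantity $(P(n')-\gamma^kP(n))/H_0$ is a polynomial in $n/x$ and $n'-\gamma n$ with bounded coefficients. So $\Psi$ is $O(Z_1^2)$-Lipschitz for $|\cdot|_\gamma$.

Apply Proposition \ref{strip} with $a=a'=1$, $T=x^{1/3}$, and $Z_3$ in place of $Z$. Suppose that $\gamma^{\pm1}$ are $T$-irrational and the inner product is at least $x/Z_3$ in size. Then $\|r's/q\|\le Z_3^C/H_0<1/q$ for some $1\le r'\le Z_3^C<q$, which contradicts $(s,q)=1$. By Lemma \ref{irr}(ii), the irrationality fails for only $O(Q/T)$ values of $q'$, and for these we use the bound $O(x)$. As $\omega$ is confined to an interval of length $\epsilon$, each $q'$ occurs in the cell with at most $1+\epsilon Q\ll Q/x$ numerators $s'$. Therefore
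\[
\sum_{s'/q'}|\langle W_{s,q},W_{s',q'}\rangle|\ll\frac Qx\Bigl(Q\cdot\frac x{Z_3}+\frac QT\cdot x\Bigr)\ll\frac{H_0}{Z_3}.
\]
By Schur's test this bounds the operator norm of the Gram matrix, and so
\[
\sum_{s/q}\Bigl|\int gW_{s,q}\Bigr|^2\ll\|g\|_2^2\frac{H_0}{Z_3}\le\frac{Z_2^{O(1)}x^2H_0}{Z_3},
\]
the sum being over the fractions in the cell. Each fraction accounts for a set of $\theta$ of measure at most $2Z_1/H_0$. Summing over the $Z_2^{O(1)}x$ cells, we see that the main term of \eqref{approx} contributes $Z_2^{O(1)}x^3/Z_3$ to \eqref{goal}. This is acceptable, and Proposition \ref{types}(iii) follows.

\section{Exponential sum estimates on strips}\label{strips}

Our last task is to prove Proposition \ref{strip}. Write $|\cdot|$ for $|\cdot|_\gamma$, $\bn=(n,n')$, and $\Phi(\bn)=\theta P(n)+\theta'P(n')$. As functions of $\bn$, the factors $\phi$ and $\phi'$ are invariant under the lattices
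\[
\Gamma\coloneqq a\Z\times\Z\qquad\text{and}\qquad\Gamma'\coloneqq\Z\times a'\Z
\]
respectively. Put $L\coloneqq x/a\ge T^3$.

\emph{Step 1: short bases.} Every non-zero $(al,m)\in\Gamma$ has norm at least $T/L$. Otherwise $|l|<T$ and $|m-la\gamma|<T^{-2}$, which forces $l=0$ by irrationality, and then $m=0$. The unit ball has area $4x$, and $\Gamma$ has covolume $a$. By Minkowski's second theorem, $\Gamma$ has a basis $\be_1,\be_2$ with $|\be_1||\be_2|\ll1/L$. It follows that
\begin{equation}\label{basis}
|\be_i|\ll1/T,\qquad|t_i||\be_i|\ll|t_1\be_1+t_2\be_2|\qquad(i=1,2;\ t_1,t_2\in\R).
\end{equation}
The second bound comes from Cramer's rule and $|\det(\bv,\bv')|\le2x|\bv||\bv'|$. Since $|(n,n')|\asymp\max(|n'|/x,|n-n'/\gamma|)$, the same argument gives a basis of $\Gamma'$ obeying \eqref{basis}.

\emph{Step 2: removing the periodic functions.} For vectors $\bv_i=(v_i,v_i')\in\R^2$, the coefficient of $t_1\dotsm t_k$ in $\Phi(\bn+\sum_it_i\bv_i)$ is the multilinear form
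\[
B(\bv_1,\dots,\bv_k)\coloneqq k!\,a_k\bigl(\theta v_1\dotsm v_k+\theta'v_1'\dotsm v_k'\bigr).
\]
Choose $\bv_1,\dots,\bv_{k-1}$ from the basis of $\Gamma$ and $\bv_k$ from the basis of $\Gamma'$. Put $b=B(\bv_1,\dots,\bv_k)$ and $N_i=\lfloor Z^{-3}/|\bv_i|\rfloor\gg T/Z^3$.

Shift $\bn$ in \eqref{large} by $\sum_it_i\bv_i$, and average over $1\le t_i\le N_i$. The shift changes $\Psi$ by $O(Z^{-2})$. By \eqref{l2}, we obtain
\[
\frac xZ\ll\sum_{|\bn|\ll1}\Bigl|\E_{t_1,\dots,t_k}\phi(\bn+t_k\bv_k)\,\phi'\Bigl(\bn+\sum_{i<k}t_i\bv_i\Bigr)K_\bn(\mathbf u,t_k)\Bigr|,
\]
where $\mathbf u=(t_1,\dots,t_{k-1})$ and $K_\bn(\mathbf u,t_k)=e(\Phi(\bn+\sum_it_i\bv_i))$. The factor $\phi$ depends only on $t_k$, and the factor $\phi'$ only on $\mathbf u$. Two applications of Cauchy--Schwarz bound the inner average by the product of their root mean squares and the fourth root of
\begin{equation}\label{box}
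\E_{\mathbf u,\mathbf u',t_k,t_k'}K_\bn(\mathbf u,t_k)\overline{K_\bn(\mathbf u',t_k)}\,\overline{K_\bn(\mathbf u,t_k')}K_\bn(\mathbf u',t_k').
\end{equation}
Fix $\mathbf u'$ and $t_k'$. As $\Phi$ has degree at most $k$, the summand is $e(bt_1\dotsm t_k)$ times unimodular factors, each independent of at least one $t_i$. Applying Cauchy--Schwarz once for each variable removes these factors. So \eqref{box} is at most $\mathcal B^{1/2^k}$, where
\[
\mathcal B\coloneqq\E_{t_1,t_1',\dots,t_k,t_k'}\,e\Bigl(b\prod_{i=1}^k(t_i-t_i')\Bigr).
\]
This does not depend on $\bn$. Summing over $\bn$ by Cauchy--Schwarz and \eqref{l2}, we conclude that $\mathcal B\ge Z^{-O(1)}$.

Summing the geometric series in $t_k$ and $t_k'$, we find that $\|bu_1\dotsm u_{k-1}\|\le Z^{O(1)}/N_k$ for a proportion at least $Z^{-O(1)}$ of the integer tuples with $|u_i|\le N_i$. Apply Lemma \ref{rec} with $j=1$ to $u_{k-1},\dots,u_1$ in turn, using the pigeonhole principle at each stage to fix the multiplier. The hypotheses hold because $T$ is a large power of $Z$. We obtain $1\le r\le Z^{O(1)}$ with
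\begin{equation}\label{coef}
\|rB(\bv_1,\dots,\bv_k)\|\le\frac{Z^{O(1)}}{N_1\dotsm N_k}\le Z^{O(1)}|\bv_1|\dotsm|\bv_k|.
\end{equation}
Multiplying together the values of $r$ for the $2^k$ choices of basis vectors, we may assume that one $r$ serves for all of them.

\emph{Step 3: isolating $\theta$.} Define a multilinear form $I$ on $(\R^2)^k$ by rounding $rB$ to the nearest integer at each of these $2^k$ tuples. Then $I$ takes integer values on $\Gamma^{k-1}\times\Gamma'$. By \eqref{coef}, \eqref{basis} and multilinearity,
\begin{equation}\label{smooth}
|(rB-I)(\bv_1,\dots,\bv_k)|\le Z^{O(1)}|\bv_1|\dotsm|\bv_k|\qquad\text{for all }\bv_i\in\R^2.
\end{equation}
For an integer $1\le l\le L$, specialize to
\[
\bv_2=\dots=\bv_{k-1}=(al,\lfloor\gamma al\rfloor)\in\Gamma,\qquad\bv_k=(1,0)\in\Gamma'.
\]
These vectors have norm $O(1)$. Let $B_l$ and $I_l$ be the resulting linear forms in $\bv_1$. The choice of $\bv_k$ eliminates $\theta'$:
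\[
B_l(v_1,v_1')=k!\,a_k\theta(al)^{k-2}v_1.
\]
Taking $\bv_1=(0,1)$ in \eqref{smooth} shows that the integer $I_l(0,1)$ has size at most $Z^{O(1)}$. Now take the real vector $\bv_1=(a,\gamma a)$, which has norm $1/L$. This gives
\[
r\,k!\,a_k\theta a^{k-1}l^{k-2}=I_l(a,0)+\gamma a\,I_l(0,1)+O\bigl(Z^{O(1)}/L\bigr),
\]
and $I_l(a,0)$ is an integer. By the pigeonhole principle, $I_l(0,1)$ takes a single value $m$ for at least $L/Z^{O(1)}$ values of $l$. For these,
\[
\bigl\|r\,k!\,a_k\theta a^{k-1}l^{k-2}-\gamma am\bigr\|\le Z^{O(1)}/L.
\]
Since $k\ge3$, we may apply Lemma \ref{rec} with $j=k-2$. It gives $\|r'\theta a^{k-1}\|\le Z^{O(1)}/L^{k-1}$ for some $1\le r'\le Z^{O(1)}$. This proves Proposition \ref{strip}, and with it Theorem \ref{main}. \qed

\end{document}
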